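\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
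\newcommand{\Red}{\operatorname{Red}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\=}{\coloneqq}

\begin{document}

\title{Exposure of invariant measures at prescribed regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A99; Secondary: 37A05, 37A35, 37D20, 37D35.}
\keywords{Ergodic optimization, maximizing measure, equilibrium state, modulus of continuity, nonlocal perimeter, subordination principle}

\begin{abstract}
For a uniformly hyperbolic system and an arbitrary concave modulus of continuity $\omega$, we determine exactly which invariant measures are the unique maximizing measure of an $\omega$-continuous function. This answers, for all such regularity classes, a question raised by Bochi. The criterion is isoperimetric: sets whose nonlocal $\omega$-perimeter is small compared with their measure must equidistribute. The same criterion describes all possible sets of maximizing measures.

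We also solve the corresponding problem at positive temperature on full shifts, for a range of long-range classes that includes the potentials with variations $O(n^{-\alpha})$, $0<\alpha<1$. An ergodic measure is an equilibrium state in such a class if and only if the entropy of its return words satisfies a perimeter bound. Consequently these classes of equilibrium states are closed under all sliding block codes.

As further applications, we determine when one modulus exposes more measures than another, show that no modulus exposes every ergodic measure, and compute optimal moduli for renewal measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Regularity in the inverse problem}

Jenkinson \cite{Je06b} proved that each ergodic measure of a topological dynamical system is the unique maximizing measure of some continuous function. When entropy is finite and upper semicontinuous, each ergodic measure is also the unique equilibrium state of some continuous potential \cite{IP84,Ph02}. Both theorems come from abstract convexity, and they have only recently been made constructive. Huang, Jenkinson, Li, and Zhao \cite{HJLZ26} built an explicit function uniquely maximized by Haar measure for any ergodic endomorphism of a compact metrizable abelian group, solving \cite[Problem~3.9]{Je06a}. Hedges \cite{He26} then obtained computable versions of both theorems for general ergodic measures.

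These results do not say how regular the function can be. For hyperbolic systems and H\"older functions, the \emph{subordination principle} holds: an invariant measure carried by the support of a maximizing measure is itself maximizing \cite{Bou01,Mo07}. A uniquely maximizing measure must then have uniquely ergodic support. Thus continuous functions realise every ergodic measure, and H\"older functions realise very few. Bochi \cite[Section~1]{Boc18} asked exactly which measures appear once the regularity class is prescribed.

Between these two extremes, the known results concern particular measures or particular potentials. Haar measure cannot be singled out by a function in the Wiener algebra \cite{HJLZ26}. Chazottes, Kucherenko, and Quas \cite{CKQ25} give a condition on a modulus $\omega$ under which $-\omega(d(\cdot,K))$ freezes on a subshift $K$. Jiang, Li, and Sun \cite{JLS26} determine the moduli for which \emph{some} potential has a freezing phase transition. We know of no earlier criterion that decides, for a given measure and a given non-Dini modulus, whether the inverse problem has a solution. This article gives such a criterion for maximizing measures and every concave modulus, and a second one for equilibrium states of long-range potentials.

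\subsection{Setting and main results}

Throughout, $(X,d)$ is a compact metric space of diameter at most $1$, and $T\colon X\to X$ is Lipschitz. Let $\cM(X,T)$ be the set of invariant Borel probability measures, with the weak$^*$ topology. For $f\in C(X,\R)$ put $S_nf\=\sum_{j<n}f\circ T^j$ and $Q(T,f)\=\max_{\nu\in\cM(X,T)}\int f\dd\nu$. Let $\cM_{\max}(f)$ be the set of measures attaining this maximum. As in \cite{HJLZ26}, $f$ \emph{exposes} $\mu$ if $\cM_{\max}(f)=\{\mu\}$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We write $C^{0,\omega}(X)$ for the space of real functions with $|f(x)-f(y)|\le C\omega(d(x,y))$ for some $C$. Set
\[
v_n\=\omega(2^{-n}),\qquad v_\infty\=0,\qquad V(n)=V_\omega(n)\=v_1+\dots+v_n .
\]
The sequence $V$ is increasing, subadditive, and $o(n)$. It is comparable to $\int_{2^{-n}}^1\omega(t)\dd t/t$, so it is bounded exactly when $\omega$ is Dini. For $\alpha>0$, let $\omega_\alpha$ be a modulus equal to $|\log t|^{-\alpha}$ near $0$.

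Let $(Y,\lambda,\sigma)$ be an invertible probability-preserving system, and let $E\subseteq Y$ be measurable. The \emph{crossing time} and the \emph{$\omega$-perimeter} of $E$ are
\[
\tau_E(y)\=\inf\{n\ge1:\one_E(\sigma^ny)\ne\one_E(y)\},\qquad
\Per_\omega(E)\=\int\omega\bigl(2^{-\tau_E}\bigr)\dd\lambda .
\]
An orbit is cut into runs inside and outside $E$, and a run of length $n$ contributes $V(n)$ to the perimeter. We apply this to the natural extension. This is the shift $\wh T$ on the space $\wh X$ of full orbits $(x_j)_{j\in\Z}$, with the invariant lift $\wh\mu$ of a measure $\mu\in\cM(X,T)$. If $\wh\mu(E)>0$, then $\mu_E$ denotes the law of $x_0$ under $\wh\mu(\,\cdot\mid E)$.

\begin{definition}
A measure $\mu\in\cM(X,T)$ is \emph{$\omega$-ergodic} if, for Borel sets $E_n\subseteq\wh X$ of positive measure,
\[
\Per_\omega(E_n)/\wh\mu(E_n)\to0\quad\text{implies}\quad\mu_{E_n}\to\mu .
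\]
More generally, a nonempty closed convex set $\cF\subseteq\cM(X,T)$ is \emph{$\omega$-saturated} if, whenever $\mu_n\in\cF$ and $\Per_\omega(E_n)/\wh\mu_n(E_n)\to0$, all accumulation points of $(\mu_n)_{E_n}$ lie in $\cF$. Here the perimeter of $E_n$ is taken with respect to $\wh\mu_n$.
\end{definition}

Sets of zero perimeter are the invariant sets, so ordinary ergodicity is the same requirement restricted to those sets.

We say that $T$ has the \emph{closing property} if there are $\delta,C>0$ and $\theta\in(0,1)$ such that, whenever $d(x,T^nx)<\delta$, some point $z=T^nz$ satisfies $d(T^jx,T^jz)\le C\theta^{\min\{j,n-j\}}$ for $0\le j\le n$. Subshifts of finite type, open distance-expanding maps, Anosov diffeomorphisms, and locally maximal hyperbolic sets have this property; see \cite{KH95,PU10}.

\begin{thmx}[Exposure at prescribed regularity]\label{thm:A}
Suppose that $T$ has the closing property, and let $\omega$ be any modulus. A measure $\mu\in\cM(X,T)$ is exposed by a function in $C^{0,\omega}(X)$ if and only if $\mu$ is $\omega$-ergodic.
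\end{thmx}

The closing property is used only to show that every $f\in C^{0,\omega}(X)$ satisfies
\begin{equation}\label{eq:growth}
\sup_X S_nf\le nQ(T,f)+CV_\omega(n)\quad\text{for some $C$ and all $n\in\N$.}
\end{equation}
Theorem~\ref{thm:A} is then a special case of the following result, which needs no hyperbolicity.

\begin{thmx}[Classification of sets of maximizing measures]\label{thm:B}
Let $T$ be any Lipschitz map and $\omega$ any modulus. For a nonempty closed convex set $\cF\subseteq\cM(X,T)$, the following are equivalent:
\begin{enumerate}
\item $\cF$ is $\omega$-saturated.
\item $\cF=\cM_{\max}(f)$ for some $f\in C^{0,\omega}(X)$ satisfying \eqref{eq:growth}.
\item $\cF=\cM_{\max}(f)$ for some $f\in C(X,\R)$ satisfying \eqref{eq:growth}.
\end{enumerate}
\end{thmx}

For bounded $V$, the implication (iii)$\Rightarrow$(i) is a form of Morris's subordination principle \cite{Mo07}. The main content of the theorem is the converse: at every regularity, this generalised subordination is the \emph{only} obstruction.

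We next turn to positive temperature. Let $X=\cA^{\N_0}$ be the full shift on a finite alphabet, with $d(x,y)=2^{-\min\{j:x_j\ne y_j\}}$, and identify $\wh X$ with $\cA^\Z$. Let $\var_nf$ be the largest oscillation of $f$ on a cylinder of length $n$, so that $f\in C^{0,\omega}(X)$ means $\var_nf=O(v_n)$. An \emph{equilibrium state} of $f$ is a measure maximizing $h(\nu)+\int f\dd\nu$, where $h$ is entropy. The maximum is the pressure $P(T,f)$.

Let $\mu$ be ergodic, and let $M\subseteq\cA^\Z$ be a Borel set with $\wh\mu(M)>0$. For $x\in M$, let $r_M(x)$ be the first return time to $M$, and let $u_M(x)\=x_0\cdots x_{r_M(x)-1}$ be the \emph{return word}. Write $H(u_M)$ for its Shannon entropy under $\wh\mu(\,\cdot\mid M)$. The \emph{redundancy} of $M$ is
\[
\Red_\mu(M)\=\wh\mu(M)H(u_M)-h(\mu).
\]
It is the entropy gained per symbol by treating successive return words as independent. Call $\omega$ \emph{long-range} if $V(n)=O(nv_n)$. For example, $\omega_\alpha$ is long-range for $0<\alpha<1$.

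\begin{thmx}[Equilibrium states at prescribed regularity]\label{thm:C}
Let $\omega$ be a long-range modulus, and let $\mu$ be an ergodic measure on a full shift $X$.
\begin{enumerate}
\item The measure $\mu$ is an equilibrium state of some $f\in C^{0,\omega}(X)$ if and only if there is $C$ such that
\begin{equation}\label{eq:red}
\Red_\mu(M)\le C\int_MV_\omega(r_M)\dd\wh\mu\quad\text{for every Borel set $M$ with $\wh\mu(M)>0$.}
\end{equation}
\item It is the unique equilibrium state of some $f\in C^{0,\omega}(X)$ if and only if it satisfies \eqref{eq:red} and is $\omega$-ergodic.
\end{enumerate}
\end{thmx}

For blocks of constant length, \eqref{eq:red} would be a bound on the growth of excess entropy (cf.~\cite{CF03}). The criterion asks for that bound under every stationary way of cutting the process into words. Unlike Theorem~\ref{thm:A}, Theorem~\ref{thm:C} does not cover all moduli. It makes no assertion for variations that are summable or of order $1/n$.

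Local maps can destroy the Gibbs property \cite{EFS93}, and finding classes of Gibbs measures that are closed under factors is a well-known problem; see Piraino \cite{Pi19} for single-site factors in the classical uniqueness regimes. Theorem~\ref{thm:C} gives closure under all sliding block codes, with no loss of regularity, in a range where phase transitions occur.

\begin{thmx}[Closure under factors]\label{thm:D}
Let $\omega$ be long-range, and let $\pi\colon\cA^{\N_0}\to\cB^{\N_0}$ be continuous and shift-commuting. If an ergodic measure $\mu$ is an equilibrium state of a potential in $C^{0,\omega}(\cA^{\N_0})$, then $\pi_*\mu$ is an equilibrium state of a potential in $C^{0,\omega}(\cB^{\N_0})$. The same holds for unique equilibrium states.
\end{thmx}

The last two theorems apply the criterion of Theorem~\ref{thm:A}. In both, $T$ is either the full shift on $\{0,1\}^{\N_0}$ or the doubling map. In the second case, sequences are read as binary expansions.

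\begin{thmx}[The hierarchy of moduli]\label{thm:E}
Let $\omega$ and $\omega'$ be moduli. Every measure exposed in $C^{0,\omega}(X)$ is exposed in $C^{0,\omega'}(X)$ if and only if $V_\omega=O(V_{\omega'})$. If this fails, then some measure of full support is exposed in the first space and not in the second.
\end{thmx}

Taking $\omega=\sqrt{\omega'}+\omega_1$ shows that \emph{no modulus $\omega'$ exposes every ergodic measure}. So continuity in Jenkinson's theorem cannot be replaced by any fixed modulus.

For a random variable $R$ with values in $\N$ and finite mean, the \emph{renewal measure} $\mu_R$ is the invariant measure under which the distances between successive digits $1$ are independent copies of $R$.

\begin{thmx}[Exposure of renewal measures]\label{thm:F}
If $\mu_R$ is exposed in $C^{0,\omega}(X)$, then there is $C$ such that
\begin{equation}\label{eq:tail}
\PP\bigl(R>CV_\omega(n)\bigr)\le C/n\quad\text{for all }n\in\N.
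\end{equation}
The converse holds if there is $\theta<1$ with $\frac12\le\omega(t^2)/\omega(t)\le\theta$ for all small $t>0$.
\end{thmx}

Together, Theorems~\ref{thm:E} and~\ref{thm:F} give exact thresholds among all moduli. If $\PP(R>t)\asymp t^{-a}$ with $a>1$, then $\mu_R$ is exposed in $C^{0,\omega}(X)$ precisely when $n^{1/a}=O(V_\omega(n))$. The optimal modulus is thus $|\log t|^{-(1-1/a)}$. Lebesgue measure, the subject of \cite[Problem~3.9]{Je06a}, is the case $\PP(R>n)=2^{-n}$, and there the condition reads $\log n=O(V_\omega(n))$.

\subsection{Proof strategy}

Necessity in Theorem~\ref{thm:B} is short. If $\mu$ is maximizing, then any deficit of $f$ on $E$ must be repaid on the complement of $E$, and \eqref{eq:growth} bounds the repayment by the perimeter.

For sufficiency, take a test function $\psi$ with negative mean on $\cF$. We repeatedly average $\psi_+\=\max\{\psi,0\}$ over time and subtract part of the result. Averaging and truncation also underlie the construction in \cite{HJLZ26}. Here we use \emph{every} dyadic time scale $2^k$, and subtract at most the amount $\varepsilon_k$ that the modulus allows at that scale. The recursion is a variant of the max-type recursion of \cite{CEGM84,DR14}, with an obstacle and scale-dependent costs. What remains after $K$ steps is exactly the value of an optimization problem over sets of times. A co-area argument, familiar for nonlocal perimeters \cite{Vi91}, turns an optimal set of times into subsets of $\wh X$. Saturation then forces the integral of the remainder to tend to zero.

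For Theorem~\ref{thm:C}, the minimax theorem converts \eqref{eq:red} into a single code that is efficient for all dyadic parsings. A second dyadic recursion makes its lengths almost additive. Mixing codes at the nodes of a tree is an idea from context-tree weighting \cite{WST95}, and the passage from an almost additive sequence to a potential is in the spirit of \cite{Cu20}.

\subsection{Organisation}

Section~\ref{s:per} establishes the properties of the perimeter and the generalised subordination principle. Section~\ref{s:con} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{s:eq} proves Theorems~\ref{thm:C} and~\ref{thm:D}. Sections~\ref{s:hier} and~\ref{s:ren} prove Theorems~\ref{thm:E} and~\ref{thm:F}; they are independent of each other and of Section~\ref{s:eq}.

\section{Perimeter and subordination}\label{s:per}

We collect elementary estimates, restate saturation as a family of linear inequalities, and prove that saturation is necessary.

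\begin{notation}
We write $\Per$ for $\Per_\omega$. Constants denoted by $C$ may change from line to line. An \emph{extension} of $\mu$ is an invertible probability-preserving system $(Y,\lambda,\sigma)$ with a measurable map $p\colon Y\to X$ such that $p\circ\sigma=T\circ p$ and $p_*\lambda=\mu$. Functions on $X$ are regarded as functions on $Y$, and $\mu_E\=p_*\lambda(\,\cdot\mid E)$. Every extension maps onto the natural extension by $y\mapsto(p(\sigma^jy))_{j\in\Z}$, and taking preimages preserves perimeter.
\end{notation}

\begin{lemma}[Perimeter estimates]\label{l:per}
Let $E$ be a measurable set in an invertible probability-preserving system $(Y,\lambda,\sigma)$.
\begin{enumerate}
\item If $a_n,a'_n\ge0$ and $\sum_{j\le n}a_j\le\sum_{j\le n}a'_j$ for all $n$, then $\sum_na_n\lambda(\tau_E=n)\le\sum_na'_n\lambda(\tau_E=n)$.
\item For every $n\in\N$, we have $v_1\lambda(\tau_E=1)\le\Per(E)\le\bigl(\lambda(\tau_E=1)+1/n\bigr)V(n)$.
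\item Put $M\=E\triangle\sigma E$. For bounded measurable $\varphi$,
\[
\int_{\{\tau_E<\infty\}}\varphi\dd\lambda=\int_M\sum_{j<\tau_E}\varphi\circ\sigma^j\dd\lambda .
\]
In particular, $\Per(E)=\int_MV(\tau_E)\dd\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\{\tau_E=n+1\}\subseteq\sigma^{-1}\{\tau_E=n\}$, the numbers $\lambda(\tau_E=n)$ decrease to $0$. Summation by parts gives (i). The same monotonicity gives $\Per(E)\le\lambda(\tau_E=1)V(n)+v_n$, and (ii) follows because $nv_n\le V(n)$. On $M$, the function $\tau_E$ is the first return time to $M$. By recurrence, the skyscraper over $M$ equals $\{\tau_E<\infty\}$ up to a null set. So (iii) is Kac's formula.
\end{proof}

We shall apply (i) to sums $\sum_kw_k\lambda(\tau_E\le2^k)$ with $w_k\ge0$. These correspond to $a_n=\sum_{2^k\ge n}w_k$, whose partial sums are $\sum_kw_k\min\{n,2^k\}$.

\begin{lemma}[Linear form of saturation]\label{l:linear}
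A nonempty closed convex set $\cF\subseteq\cM(X,T)$ is $\omega$-saturated if and only if, for each $\psi\in C(X,\R)$ with $\max_{\mu\in\cF}\int\psi\dd\mu<0$, there is $C$ such that
\begin{equation}\label{eq:linear}
\int_E\psi\dd\wh\mu\le C\Per(E)\quad\text{for all $\mu\in\cF$ and all Borel $E\subseteq\wh X$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:linear} fails for every $C$. Choose $\mu_n\in\cF$ and $E_n$ with $\int_{E_n}\psi\dd\wh\mu_n>n\Per(E_n)$. Then $\Per(E_n)/\wh\mu_n(E_n)\le\|\psi\|_\infty/n$. Every accumulation point $\nu$ of $(\mu_n)_{E_n}$ has $\int\psi\dd\nu\ge0$, so $\nu\notin\cF$ and $\cF$ is not saturated.

Conversely, assume the inequalities, and let $\nu$ be an accumulation point as in the definition of saturation. Then $\int\psi\dd\nu\le0$ for every $\psi$ as in the statement. By the Hahn--Banach theorem, $\nu\in\cF$.
\end{proof}

Since preimages preserve perimeter, it is enough to verify \eqref{eq:linear} for the subsets of any one extension of each $\mu$.

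\begin{prop}[Generalised subordination principle]\label{p:sub}
Let $f\in C(X,\R)$ satisfy \eqref{eq:growth}, and let $\mu_n\in\cM_{\max}(f)$. Let $E_n$ be a set of positive measure in an extension $(Y_n,\lambda_n,\sigma_n)$ of $\mu_n$, and suppose that $\Per(E_n)/\lambda_n(E_n)\to0$. Then every accumulation point of $(\mu_n)_{E_n}$ belongs to $\cM_{\max}(f)$.
\end{prop}

\begin{proof}
Normalise $Q(T,f)=0$, and drop the index $n$. The set $\{\tau_E=\infty\}\smallsetminus E$ is invariant up to a null set, so the integral of $f$ over it is at most $0$. Lemma~\ref{l:per}(iii) and \eqref{eq:growth} give
\[
-\int_Ef\dd\lambda=\int_{Y\smallsetminus E}f\dd\lambda\le\int_{M\smallsetminus E}CV(\tau_E)\dd\lambda\le C\Per(E).
\]
Hence every accumulation point $\nu$ has $\int f\dd\nu\ge0$. For continuous $\varphi$, we have $|\int(\varphi\circ T-\varphi)\dd\mu_E|\le\|\varphi\|_\infty\lambda(\tau_E=1)/\lambda(E)$. This tends to $0$ by Lemma~\ref{l:per}(ii), so $\nu$ is invariant.
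\end{proof}

\begin{lemma}[Growth of Birkhoff sums]\label{l:closing}
If $T$ has the closing property, then every $f\in C^{0,\omega}(X)$ satisfies \eqref{eq:growth}.
\end{lemma}

\begin{proof}
Normalise $Q(T,f)=0$, and choose $s\in\N$ with $\theta^s\le1/2$. Suppose that $d(x,T^nx)<\delta$. The associated periodic point has $S_nf(z)\le0$, so concavity of $\omega$ gives
\[
S_nf(x)\le C\sum_{j=0}^n\omega(\theta^j)\le Cs\bigl(\omega(1)+V(n)\bigr)\le C'V(n).
\]
Now partition $X$ into $m$ cells of diameter less than $\delta$. Given any orbit segment of length $n$, cut it at its last visit to the cell of its first point, discard one step, and repeat. Each cell is used at most once. This produces at most $m$ segments of the kind just treated and at most $m$ single steps. Hence $S_nf\le m(C'V(n)+\|f\|_\infty)$.
\end{proof}

\section{The dyadic construction}\label{s:con}

In this section we prove that saturation is sufficient. We first divide the modulus among the dyadic time scales, then run the recursion, and finally estimate its remainder. Fix a Lipschitz constant $\Lambda\ge1$ for $T$.

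\subsection{Scales and weights}

\begin{lemma}[Weights adapted to a modulus]\label{l:weights}
There are a summable sequence $w_k\ge0$, $k\ge1$, and a constant $C$ with the following properties:
\begin{enumerate}
\item $W(n)\=\sum_kw_k\min\{n,2^k\}$ satisfies $C^{-1}V(n)\le W(n)\le CV(n)$ for all $n\in\N$.
\item $\sum_k\min\{w_k,\Lambda^{2^k}t\}\le C\omega(t)$ for $0<t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in\N$ with $2^s\ge4\Lambda$. Put $t_k\=2^{-s2^k}$ and $w'_k\=\omega(t_k)-\omega(t_{k+1})$. Set $w_1\=w'_1+1$. For $k\ge2$, set $w_k\=w'_k$ if $w'_k\ge4^{-k}$, and $w_k\=0$ otherwise.

(i) Define $W'$ from $(w'_k)$ as $W$ is defined from $(w_k)$. The discarded terms contribute at most $\sum_{k\ge2}2^{-k}$, so $W'+\frac12\le W\le W'+2$. For $j\ge1$, the sum of $w'_k$ over those $k\ge1$ with $2^k\ge j$ lies in $[v_{2sj},v_j]$. Thus $\sum_{j\le n}v_{2sj}\le W'(n)\le V(n)$. Since $V(n)\le2sv_1+2s\sum_{j\le n}v_{2sj}$, we obtain (i).

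(ii) The term $k=1$ is $O(\omega(t))$, because $\omega(t)\ge t\omega(1)$. The terms with $k\ge2$ and $t_k\le t$ sum to at most $\omega(t)$. It remains to consider the finitely many $k\ge2$ with $t_k>t$ and $w_k>0$. For these,
\[
\Lambda^{2^k}t\le4^kw_k\Lambda^{2^k}t\le w_kt/t_k .
\]
Let $m$ be the largest such index, if there is one. By concavity, $w_mt/t_m\le\omega(t_m)t/t_m\le\omega(t)$. We have $t_m=t_{m-1}^2$ and $t_{m-1}\le4^{-m}\le w_m$. The smaller indices therefore contribute at most
\[
\omega(1)\,t/t_{m-1}=\omega(1)\,t_{m-1}t/t_m\le\omega(1)\,w_mt/t_m\le\omega(1)\omega(t).\qedhere
\]
\end{proof}

\subsection{The recursion}

Let $\psi$ be Lipschitz. Let $\varepsilon_k\ge0$, $k\ge1$, satisfy $\varepsilon_k\le Cw_k$ for all but finitely many $k$. Define $g_0\=\psi_+$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
\bar g_k\=\tfrac12\bigl(g_{k-1}+g_{k-1}\circ T^{2^{k-1}}\bigr),\qquad
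g_k\=\max\bigl\{\bar g_k-\varepsilon_k,\ 2^{-k}(S_{2^k}\psi)_+\bigr\}.
\end{equation}
Put $r_k\=\bar g_k-g_k$ and
\[
F\=-\psi_++\sum_{k\ge1}r_k .
\]

\begin{prop}[Properties of the recursion]\label{p:rec}
The function $F$ belongs to $C^{0,\omega}(X)$, and $S_nF\le CV(n)$ for all $n$. For every $\nu\in\cM(X,T)$,
\begin{equation}\label{eq:intF}
\int F\dd\nu=-\lim_{K\to\infty}\int g_K\dd\nu\le-\Bigl(\int\psi\dd\nu\Bigr)_+ .
\end{equation}
\end{prop}

\begin{proof}
We have $g_{k-1}\ge2^{1-k}(S_{2^{k-1}}\psi)_+$, hence $\bar g_k\ge2^{-k}(S_{2^k}\psi)_+$. It follows that $0\le r_k\le\varepsilon_k$, so the series converges uniformly. By induction, $\bar g_k$ and $g_k$ have Lipschitz constant at most $\Lambda^{2^k-1}\operatorname{Lip}(\psi)$. Therefore
\[
|r_k(x)-r_k(y)|\le\min\bigl\{\varepsilon_k,\ 2\operatorname{Lip}(\psi)\Lambda^{2^k}d(x,y)\bigr\},
\]
and $F\in C^{0,\omega}(X)$ by Lemma~\ref{l:weights}(ii). Since $\int\bar g_k\dd\nu=\int g_{k-1}\dd\nu$, the integrals telescope, which gives the equality in \eqref{eq:intF}. The inequality follows from $g_K\ge2^{-K}(S_{2^K}\psi)_+$.

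Fix $x$ and $n$. Put $A_k\=\sum_{0\le j\le n-2^k}g_k(T^jx)$, an empty sum being $0$. Since $g_{k-1}\ge0$, we have $\sum_{0\le j\le n-2^k}r_k(T^jx)\le A_{k-1}-A_k$. Summed over $k$, these quantities are at most $A_0=S_n\psi_+(x)$. The sum $S_nr_k(x)$ has at most $\min\{n,2^k\}$ further terms. So $S_nF(x)\le\sum_k\varepsilon_k\min\{n,2^k\}\le CV(n)$.
\end{proof}

\begin{notation}
Intervals are intervals of integers. For $N=2^K$, a \emph{dyadic interval} is a set $I=[a2^k,(a+1)2^k)\subseteq[0,N)$, and $k(I)\=k$ is its \emph{level}. A \emph{dyadic partition} $\cP$ is a partition of $[0,N)$ into dyadic intervals. We write $\cP^*$ for the family of dyadic intervals that strictly contain a member of $\cP$.
\end{notation}

A dyadic partition either is trivial or is made of dyadic partitions of the two halves. Induction on $K$ in \eqref{eq:rec} therefore gives
\begin{equation}\label{eq:tree}
2^Kg_K(x)=\max_{\cP,J}\Bigl(\sum_{j\in J}\psi(T^jx)-\sum_{I\in\cP^*}|I|\,\varepsilon_{k(I)}\Bigr),
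\end{equation}
where $J$ ranges over the unions, possibly empty, of members of $\cP$.

\subsection{From sets of times to measurable sets}

For $J\subseteq[0,N)$, let $b_k(J)$ be the number of windows $\{m,\dots,m+2^k\}\subseteq[0,N)$ on which $\one_J$ is not constant.

\begin{lemma}[Transference]\label{l:transfer}
Let $\mu\in\cM(X,T)$ and $\varphi\in C(X,\R)$. Suppose that $\int_E\varphi\dd\wh\mu\le C_0\sum_kw_k\,\wh\mu(\tau_E\le2^k)$ for all Borel $E\subseteq\wh X$. Then every Borel assignment $x\mapsto J(x)\subseteq[0,N)$ satisfies
\[
\frac1N\int\Bigl(\sum_{j\in J(x)}\varphi(T^jx)-C_0\sum_kw_kb_k(J(x))\Bigr)\dd\mu(x)\le C_0\sum_kw_k\min\{1,2^{k+1}/N\}.
\]
\end{lemma}

\begin{proof}
For $\wh x=(x_j)\in\wh X$, set $\rho(\wh x)\=\frac1N\sum_{m\in\Z}\one_{J(x_{-m})}(m)\in[0,1]$. Put $E_t\=\{\rho>t\}$. By invariance,
\[
\frac1N\int\sum_{j\in J(x)}\varphi(T^jx)\dd\mu=\int\rho\varphi\dd\wh\mu=\int_0^1\!\int_{E_t}\varphi\dd\wh\mu\dd t .
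\]
Let $o_k(\wh x)$ be the oscillation of $\rho(\wh T^i\wh x)$ over $0\le i\le2^k$. Then $\int_0^1\wh\mu(\tau_{E_t}\le2^k)\dd t=\int o_k\dd\wh\mu$. So the displayed quantity is at most $C_0\sum_kw_k\int o_k\dd\wh\mu$.

Now $\rho(\wh T^i\wh x)=\frac1N\sum_m\one_{J(x_{-m})}(m+i)$. Thus $No_k(\wh x)$ is at most the number of $m\in\Z$ for which $\one_{J(x_{-m})}$ is not constant on $\{m,\dots,m+2^k\}$. At most $2^{k+1}$ windows meet both $[0,N)$ and its complement. Using invariance again, together with $o_k\le1$, we obtain
\[
\int o_k\dd\wh\mu\le\frac1N\int b_k(J(x))\dd\mu+\min\{1,2^{k+1}/N\}.\qedhere
\]
\end{proof}

\begin{lemma}[Counting windows]\label{l:count}
If $J$ is a union of members of a dyadic partition $\cP$, then
\[
\sum_kw_kb_k(J)\le2\sum_{I\in\cP^*}|I|\,w_{k(I)}+2\sum_{L\in\cP,\,L\subseteq J}W(|L|).
\]
\end{lemma}

\begin{proof}
Only levels with $2^k<N$ contribute. A window counted by $b_k(J)$ contains adjacent points $j\in J$ and $j'\notin J$. Let $L\in\cP$ contain $j$. If $|L|\ge2^k$, charge the window to $L$. It straddles an end of $L$, so $L$ is charged at most $2^{k+1}$ times. Otherwise, charge it to the level-$k$ interval $I\in\cP^*$ containing $L$. At most $2^{k+1}=2|I|$ windows meet $I$. Multiply by $w_k$ and sum over $k$.
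\end{proof}

\subsection{Exposure}

\begin{prop}[Vanishing of the remainder]\label{p:vanish}
Let $\cF$ be $\omega$-saturated, and let $\psi$ be Lipschitz with $\max_{\mu\in\cF}\int\psi\dd\mu<0$. Then the numbers $\varepsilon_k$ can be chosen so that $\int F\dd\mu=0$ for every $\mu\in\cF$.
\end{prop}

\begin{proof}
Choose $\eta>0$ such that $\varphi\=\psi+\eta$ still has negative mean throughout $\cF$. By Lemmas~\ref{l:linear}, \ref{l:per}(i), and \ref{l:weights}(i), the hypothesis of Lemma~\ref{l:transfer} holds with one constant $C_0$ for all $\mu\in\cF$. Since $W(n)=o(n)$, there is $k_0\ge1$ with $2C_0W(2^k)\le\eta2^k$ for $k\ge k_0$. Define
\[
\varepsilon_k\=2C_0w_k\quad(k\ne k_0),\qquad\varepsilon_{k_0}\=2C_0\bigl(w_{k_0}+W(1)\bigr).
\]

Let $K\ge k_0$, and consider Lemma~\ref{l:count}. A member $L$ with $|L|\ge2^{k_0}$ has $2C_0W(|L|)\le\eta|L|$. Each shorter member has $W(|L|)\le W(1)|L|$ and lies in a level-$k_0$ interval of $\cP^*$. Consequently
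\[
C_0\sum_kw_kb_k(J)\le\eta|J|+\sum_{I\in\cP^*}|I|\,\varepsilon_{k(I)} .
\]
For each $x$, let $(\cP(x),J(x))$ be the first maximizer in \eqref{eq:tree}, in a fixed ordering of the finitely many pairs. Then
\[
2^Kg_K(x)\le\sum_{j\in J(x)}\varphi(T^jx)-C_0\sum_kw_kb_k(J(x)).
\]
For $\mu\in\cF$, Lemma~\ref{l:transfer} gives $0\le\int g_K\dd\mu\le C_0\sum_kw_k\min\{1,2^{k+1-K}\}$. This tends to $0$ as $K\to\infty$, and \eqref{eq:intF} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
In Theorem~\ref{thm:B}, the implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) follows from Proposition~\ref{p:sub}. Assume (i). Choose Lipschitz functions $\psi_1,\psi_2,\ldots$ that form a dense subset of the open set
\[
\Bigl\{\psi\in C(X,\R):\max_{\mu\in\cF}\int\psi\dd\mu<0\Bigr\}.
\]
Let $F_i$ be the function given by Proposition~\ref{p:vanish} for $\psi_i$. If $a_i>0$ decrease fast enough, then $f\=\sum_ia_iF_i$ belongs to $C^{0,\omega}(X)$ and satisfies $S_nf\le V(n)$ for all $n$. Its integral vanishes on $\cF$. If $\nu\in\cM(X,T)\smallsetminus\cF$, then the Hahn--Banach theorem gives an $i$ with $\int\psi_i\dd\nu>0$, so $\int f\dd\nu<0$ by \eqref{eq:intF}. This proves (ii).

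Theorem~\ref{thm:A} follows by taking $\cF=\{\mu\}$ and using Lemma~\ref{l:closing}.
\end{proof}

\section{Return words and equilibrium states}\label{s:eq}

In this section $X=\cA^{\N_0}$, the measure $\mu$ is ergodic, and $\omega$ is long-range. We prove the necessity of the conditions in Theorem~\ref{thm:C}, then their sufficiency, and deduce Theorem~\ref{thm:D}.

From $V(n)-V(n-1)\ge V(n)/(Cn)$ we see that $V$ grows at least like a positive power of $n$. Hence $\sum_ne^{-CV(n)}\le\frac12$ for large $C$. We use Gibbs' inequality: a random word $u$ satisfies $H(u)\le\EE[-\log q(u)]$ whenever $q\ge0$ and $\sum q\le1$. The return word $u_M$ has finite entropy, since $r_M$ is integrable, and it generates the induced system on $M$. By Abramov's formula that system has entropy $h(\mu)/\wh\mu(M)$. In particular, $\Red_\mu(M)\ge0$.

\subsection{From potentials to entropy inequalities}

\begin{prop}[Necessity]\label{p:eqnec}
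If $\mu$ is an equilibrium state of $f\in C^{0,\omega}(X)$, then \eqref{eq:red} holds. If it is the only one, then $\mu$ is also $\omega$-ergodic.
\end{prop}

\begin{proof}
Let $g\in C^{0,\omega}(X)$ have $P(T,g)\le0$. For a word $u$ of length $n$, put $g[u]\=\sup_{[u]}S_ng$, and let $Z_n\=\sum_{|u|=n}e^{g[u]}$. The oscillation of $S_ng$ on $[u]$ is at most $CV(n)$. Concatenating words gives $Z_{mn}\ge(e^{-CV(n)}Z_n)^m$, so $Z_n\le e^{CV(n)}$. Thus, for large $C'$, the weights
\[
q_g(u)\=\exp\bigl(g[u]-C'V(|u|)\bigr)
\]
have sum at most $\frac12$ over all nonempty words.

Normalise $P(T,f)=0$, so that $h(\mu)=-\int f\dd\mu$. Gibbs' inequality for $q_f$, followed by Kac's formula, gives
\[
\wh\mu(M)H(u_M)\le\int_M\bigl(-S_{r_M}f+C'V(r_M)\bigr)\dd\wh\mu=h(\mu)+C'\int_MV(r_M)\dd\wh\mu .
\]

Now suppose that $\mu$ is the unique equilibrium state, and let $\psi$ be locally constant with $\int\psi\dd\mu<0$. Let $\nu_t$ be an equilibrium state of $f+t\psi$. Upper semicontinuity of entropy gives $\nu_t\to\mu$ as $t\downarrow0$. We may therefore fix $t>0$ with $P(T,f+t\psi)\le t\int\psi\dd\nu_t<0$.

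Let $0<\wh\mu(E)<1$ and $M\=E\triangle\wh TE$. Apply Gibbs' inequality with $q_f+q_{f+t\psi}$, keeping only the second summand on $M\cap E$ and only the first on $M\smallsetminus E$. By Lemma~\ref{l:per}(iii),
\[
h(\mu)\le\wh\mu(M)H(u_M)\le-\int f\dd\mu-t\int_E\psi\dd\wh\mu+C\Per(E).
\]
This gives \eqref{eq:linear}, which is trivial when $\wh\mu(E)\in\{0,1\}$. Every continuous function with negative mean lies below a locally constant one with negative mean, so Lemma~\ref{l:linear} applies.
\end{proof}

\subsection{From entropy inequalities to potentials}

Call $q$ a \emph{code} if, for each $k\ge0$, it gives a probability vector on the words of length $2^k$ with all entries at least $\frac12|\cA|^{-2^k}$. For a word $u$ and an interval $L$, let $u|_L$ be the corresponding subword.

\begin{lemma}[One code for all dyadic parsings]\label{l:code}
Assume \eqref{eq:red}. There is a constant $C_1$ such that $U\=C_1V$ has the following property. For every $N=2^K$, some code $q$ satisfies
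\[
\sum_{|u|=N}\mu[u]\,\max_\cP\sum_{L\in\cP}\bigl(-\log q(u|_L)+2\log2-U(|L|)\bigr)\le Nh(\mu).
\]
\end{lemma}

\begin{proof}
A \emph{strategy} $s$ assigns to each word $u$ of length $N$ a probability vector $s(\,\cdot\mid u)$ on the dyadic partitions. Draw $u$ according to $\mu$, and then $\cP$ according to $s(\,\cdot\mid u)$. Let $m_s(z)$ be the expected number of $L\in\cP$ with $u|_L=z$. The left side of the required inequality is $\max_s\Phi(q,s)$, where
\[
\Phi(q,s)\=\sum_zm_s(z)\bigl(-\log q(z)+2\log2-U(|z|)\bigr).
\]
Only the levels $k\le K$ of $q$ matter. So $\Phi$ is a continuous function on a product of finite-dimensional compact convex sets, convex in $q$ and affine in $s$. By the minimax theorem \cite{Si58}, it suffices to find, for each $s$, a code $q$ with $\Phi(q,s)\le Nh(\mu)$.

Fix $s$. Write $m(z)\=m_s(z)$ and $m_n\=\sum_{|z|=n}m(z)$. We claim that
\begin{equation}\label{eq:claim}
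\sum_zm(z)\log\frac{m_{|z|}}{m(z)}\le Nh(\mu)+C\sum_zm(z)V(|z|),
\end{equation}
with $C$ independent of $N$ and $s$. If $\mu$ is carried by an orbit of period $p$, then at most $p$ words of each length occur. The left side is then at most $\log p\sum_zm(z)$, and the claim holds.

Otherwise $\wh\mu$ is aperiodic and nonatomic. Let $\delta>0$. The strong Rokhlin lemma \cite{Sh73} gives a set $B$, independent of the word $x_0\cdots x_{N-1}$, such that $B,\wh TB,\dots,\wh T^{N-1}B$ are disjoint and have total measure greater than $1-\delta$. Divide each $B\cap[u]$ into pieces $B_{u,\cP}$ in the proportions $s(\cP\mid u)$. Let $M$ consist of the complement of the tower together with all the sets $\wh T^{\min L}B_{u,\cP}$, $L\in\cP$.

The return words of $M$ inside the tower are the words $u|_L$, and those outside it have length $1$. So all return words have length at most $N$, and $\wh\mu(M\cap\{u_M=z\})\to m(z)/N$ as $\delta\to0$. Passing to the limit in \eqref{eq:red} gives \eqref{eq:claim} with the larger number $\sum_nm_n$ in place of $m_{|z|}$. This proves the claim.

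On words of length $n=2^k$, let $q$ be the average of $m(\cdot)/m_n$ and the uniform vector; if $m_n=0$, use the uniform vector. Then $-\log q(z)\le\log(m_{|z|}/m(z))+\log2$ whenever $m(z)>0$. By \eqref{eq:claim}, the choice $C_1\=C+3(\log2)/v_1$ gives $\Phi(q,s)\le Nh(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Necessity in both parts is Proposition~\ref{p:eqnec}. Assume \eqref{eq:red}, take $U$ from Lemma~\ref{l:code}, and put $c_k\=2U(2^{k-1})-U(2^k)\ge0$. Telescoping gives
\begin{equation}\label{eq:ck}
\sum_{k>m}2^{-k}c_k=2^{-m}U(2^m),\qquad\sum_{I\in\cP^*}c_{k(I)}=\sum_{L\in\cP}U(|L|)-U(N).
\end{equation}

Let $q$ be a code, and put $G_0\=-\log q$ on letters. For a word $u$ of length $2^k$ with halves $u'$ and $u''$, define
\[
\bar G_k(u)\=G_{k-1}(u')+G_{k-1}(u''),\qquad
G_k\=\log2+\max\bigl\{\bar G_k-c_k,\ \min\{\bar G_k,-\log q\}\bigr\}.
\]
Then $\log2-c_k\le G_k-\bar G_k\le\log2$. Regard these as functions of the first $2^k$ coordinates, and set
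\[
f_q\=-G_0-\sum_{k\ge1}2^{-k}\bigl(G_k-\bar G_k\bigr).
\]
By \eqref{eq:ck} and the long-range assumption, $\var_nf_q\le\sum_{2^k>n}2^{-k}c_k\le2U(n)/n\le Cv_n$. This bound is independent of $q$, and the functions $f_q$ are uniformly bounded.

We have $e^{-G_k}\le\frac12(e^{-\bar G_k}+q)$. By induction, $\sum_{|u|=2^k}e^{-G_k(u)}\le1$. For every invariant $\nu$, telescoping and Gibbs' inequality give
\begin{equation}\label{eq:press}
\int f_q\dd\nu=-\lim_{k\to\infty}2^{-k}\int G_k\dd\nu\le-h(\nu).
\end{equation}

We also have $G_k\le\log2+\max\{\bar G_k-c_k,-\log q\}$. Iterate this inequality, noting that $\cP^*$ has fewer members than $\cP$. With \eqref{eq:ck}, we obtain for $|u|=N=2^K$ that
\[
G_K(u)\le U(N)+\max_\cP\sum_{L\in\cP}\bigl(-\log q(u|_L)+2\log2-U(|L|)\bigr).
\]
For the code $q=q_K$ of Lemma~\ref{l:code}, it follows that
\[
-\int f_{q_K}\dd\mu\le\frac1N\Bigl(\int G_K\dd\mu+\log2\Bigr)\le h(\mu)+\frac{U(N)+\log2}N .
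\]
By the Arzel\`a--Ascoli theorem, a subsequence of $(f_{q_K})$ converges uniformly to some $f\in C^{0,\omega}(X)$. This function has $P(T,f)\le0$ by \eqref{eq:press}, and $h(\mu)+\int f\dd\mu\ge0$. So $\mu$ is an equilibrium state of $f$.

If $\mu$ is also $\omega$-ergodic, then Theorem~\ref{thm:A} gives $g\in C^{0,\omega}(X)$ exposing $\mu$. The measure $\mu$ is the unique equilibrium state of $f+g$.
\end{proof}

\subsection{Factors}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\nu\=\pi_*\mu$, and suppose that $\pi(x)_0$ depends on $x_0,\dots,x_m$. Extend $\pi$ to two-sided sequences. Given $M\subseteq\cB^\Z$ with $a\=\wh\nu(M)>0$, put $M'\=\pi^{-1}M$. On $M'$, consider the random words $u\=u_{M'}$ and $z\=u_M\circ\pi$, which have the same length.

The word $u$ determines all but the last $m$ letters of $z$, so $H(z\mid u)\le m\log|\cB|$. Under the induced map, $u$ and $z$ generate processes of entropy $h(\mu)/a$ and $h(\nu)/a$. Hence $H(u\mid z)\ge(h(\mu)-h(\nu))/a$. The identity $H(z)=H(u)+H(z\mid u)-H(u\mid z)$ now gives
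\[
\Red_\nu(M)\le\Red_\mu(M')+am\log|\cB| .
\]
Since $av_1\le\int_MV(r_M)\dd\wh\nu=\int_{M'}V(r_{M'})\dd\wh\mu$, condition \eqref{eq:red} passes from $\mu$ to $\nu$. So does $\omega$-ergodicity, because preimages preserve measure and perimeter and $\pi_*$ is continuous. Apply Theorem~\ref{thm:C}.
\end{proof}

\section{The hierarchy of moduli}\label{s:hier}

We separate two moduli using a rank-one measure. Its exceptional blocks are sparse enough to be an obstruction for one modulus, but not for the other.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Write $V'\=V_{\omega'}$. If $V=O(V')$, then $\Per_\omega\le C\Per_{\omega'}$ by Lemma~\ref{l:per}(i). So $\omega$-ergodicity implies $\omega'$-ergodicity, and Theorem~\ref{thm:A} applies. Assume from now on that $\liminf V'(n)/V(n)=0$. In particular, $V$ is unbounded.

\smallskip
\emph{Step 1: the measure.} List the finite binary words as $z_1,z_2,\ldots$. Starting from $B_0\=1$, we define words $B_k\=B_{k-1}^{m_k}U_k$ of length $N_k$. Here $U_k$ has length $\ell_k$ and consists of $z_k$ followed by zeros. We require
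\begin{equation}\label{eq:rank}
\begin{gathered}
k|z_k|\le\ell_k\le4^{-k}N_k,\qquad v_{\ell_k}\le\tfrac12v_{N_{k-1}},\\
V(N_k)-V(\ell_k)\ge\tfrac12\ell_k,\qquad V'(N_k)\le\ell_k/k .
\end{gathered}
\end{equation}
To arrange this, take $n$ large with $V'(n)/V(n)$ small, and put $\ell_k\=\lfloor V(n)\rfloor$ and $m_k\=\lceil n/N_{k-1}\rceil$. Then $n\le N_k\le2n$, and \eqref{eq:rank} follows from $V(n)\to\infty$, $V(n)=o(n)$, and $V'(2n)\le2V'(n)$.

Cutting and stacking according to these words gives an ergodic invertible probability-preserving system $(Y,\lambda,\sigma)$. It has towers $Y_k\uparrow Y$ of height $N_k$, whose levels are labelled by $B_k$. The set $E_k\=Y_k\smallsetminus Y_{k-1}$ consists of the top $\ell_k$ levels of $Y_k$. Thus $\lambda(E_k)\le4^{-k}$ and $\lambda(Y_k)\ge\frac12$. Reading labels makes $Y$ an extension of an ergodic measure $\mu$ on $X$. This measure has full support, since every word occurs. A \emph{$k$-passage} is an orbit segment from the bottom to the top of $Y_k$.

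\smallskip
\emph{Step 2: $\mu$ is not exposed in $C^{0,\omega'}(X)$.} We have $\lambda(\tau_{E_k}=1)\le2/N_k$ and $\lambda(E_k)\ge\ell_k/(2N_k)$. By Lemma~\ref{l:per}(ii),
\[
\Per_{\omega'}(E_k)\le3V'(N_k)/N_k\le6\lambda(E_k)/k .
\]
The measures $\mu_{E_k}$ converge to the Dirac mass at the fixed point with all digits zero. By Lemma~\ref{l:closing} and Proposition~\ref{p:sub}, this Dirac mass maximizes every $f\in C^{0,\omega'}(X)$ that $\mu$ maximizes.

\smallskip
\emph{Step 3: $\mu$ is $\omega$-ergodic.} We verify \eqref{eq:linear} in $Y$. Let $\psi$ be continuous with $|\psi|\le1$ and $\int\psi\dd\mu=-3\eta<0$. By uniform continuity, the sums of $\psi$ over two $k$-passages differ by $o(N_k)$. So we may fix $k$ such that all these sums are at most $-2\eta N_k$, and such that $4v_{\ell_{k+1}}\le\eta$.

Let $E\subseteq Y$ be measurable. A $k$-passage that meets both $E$ and its complement contains a point with $\tau_E=1$. Since $\psi+2\eta\le2$, it follows that
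\begin{equation}\label{eq:passage}
\int_E(\psi+2\eta)\dd\lambda\le2N_k\lambda(\tau_E=1)+2\lambda(E\smallsetminus Y_k).
\end{equation}

For $j>k$, define a function $a_j$ on $Y$ as follows. If $y$ lies on level $i\in[0,N_j-\ell_j)$ of $Y_j$, and the $j$-passage through $y$ meets $E\cap E_j$, put $a_j(y)\=v_{N_j-i}$. Otherwise put $a_j(y)\=0$. Such a passage carries total weight $V(N_j)-V(\ell_j)\ge\ell_j/2$, so $\lambda(E\cap E_j)\le2\int a_j\dd\lambda$.

The nonzero values of $a_j$ lie in $[v_{N_j},v_{\ell_j}]$. By \eqref{eq:rank}, each nonzero term of $\sum_{j>k}a_j(y)$ is at most half the preceding nonzero term. The sum is therefore at most $2\max_{j>k}a_j(y)$. This maximum is at most $v_{\ell_{k+1}}$ everywhere. For $y\notin E$ it is at most $v_{\tau_E(y)}$, because $a_j(y)\ne0$ forces $\tau_E(y)<N_j-i$. Hence
\[
\lambda(E\smallsetminus Y_k)=\sum_{j>k}\lambda(E\cap E_j)\le4v_{\ell_{k+1}}\lambda(E)+4\Per(E)\le\eta\lambda(E)+4\Per(E).
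\]
Substituting in \eqref{eq:passage} gives $\int_E\psi\dd\lambda\le(2N_k/v_1+8)\Per(E)$. By Lemma~\ref{l:linear} and Theorem~\ref{thm:A}, $\mu$ is exposed in $C^{0,\omega}(X)$.
\end{proof}

\section{Optimal moduli for renewal measures}\label{s:ren}

We first prove two perimeter inequalities for the sequence of gaps, and then transfer them to the renewal process. Let $(\Omega,\PP,\sigma)$ be the shift on a sequence $(R_i)_{i\in\Z}$ of independent copies of $R$. Write $\EE[\Psi;D]\=\EE[\Psi\one_D]$.

\begin{lemma}[Perimeter inequalities for independent gaps]\label{l:iid}
Assume \eqref{eq:tail}, and assume that $\frac12\le\omega(t^2)/\omega(t)\le\theta<1$ for small $t$.
\begin{enumerate}
\item If $\Psi$ is a bounded function of $R_0,\dots,R_{m-1}$ with $\EE\Psi<0$, then there is $C$ such that $\EE[\Psi;D]\le C\Per(D)$ for all events $D$.
\item For each $\eta>0$ there is $C$ such that, for all sufficiently large $b$ and all events $D$,
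\[
\EE[R_0;D\cap\{R_0>b\}]\le\eta\PP(D)+C\Per(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge0$, put $c_k\=\max_{j\le k}2^jv_{2^j}$. The assumption on $\omega$ says that $v_n/2\le v_{2n}\le\theta v_n$ for large $n$. So $c_k\asymp2^kv_{2^k}$, and comparison of dyadic blocks gives
\begin{equation}\label{eq:cren}
C^{-1}\log(n+1)\le V(n),\qquad V(2^k)\le c_0+\dots+c_k,\qquad\sum_{k\ge0}2^{-k}c_k\min\{n,2^k\}\le CV(n).
\end{equation}

(i) Choose $s>0$ with $\EE e^{sm\Psi}\le1$. The variables $\Psi\circ\sigma^i$ are independent along each residue class modulo $m$. By H\"older's inequality, $\EE\exp(s\sum_{i\in J}\Psi\circ\sigma^i)\le1$ for every $J\subseteq[0,N)$. Let $e(J)$ be the sum of $V(|I|)$ over the maximal intervals $I$ of $J$ and of $[0,N)\smallsetminus J$. Choose $C$ with $\sum_ne^{-CV(n)}\le\frac12$. Then $\sum_Je^{-Ce(J)}\le2$, and Jensen's inequality gives
\[
\EE\max_J\Bigl(s\sum_{i\in J}\Psi\circ\sigma^i-Ce(J)\Bigr)\le\log2 .
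\]
Take for $J$ the set of times in $[0,N)$ at which the orbit visits $D$. Then $\EE e(J)\le N\Per(D)+V(N)$. Divide by $N$ and let $N\to\infty$.

\smallskip
(ii) Let $C_2$ be the constant in \eqref{eq:tail}. Define $\kappa_i\=\min\{k\ge0:R_i\le C_2(c_0+\dots+c_k)\}$. By \eqref{eq:tail} and \eqref{eq:cren}, there is $A$ with $\PP(\kappa_i\ge k)\le A2^{-k}$ for all $k\ge0$. Let $N=2^K$. For a dyadic interval $I$, put $\xi_I\=\#\{i\in I:\kappa_i\ge k(I)\}$.

A \emph{tree} is a nonempty family of dyadic intervals of $[0,N)$ that is closed under passing to larger dyadic intervals. There are at most $4^n$ trees with $n$ members. Fix a tree $\cT$, and let $j_i$ be the level of its smallest member containing $i$. Then
\[
\sum_{I\in\cT}\xi_I\le\sum_{i<N}(\kappa_i-j_i+1)_+,\qquad
\EE(3/2)^{(\kappa_i-j_i+1)_+}\le1+6A2^{-j_i},\qquad\sum_{i<N}2^{-j_i}\le|\cT| .
\]
By independence, $\EE(3/2)^{\sum_{I\in\cT}\xi_I}\le e^{6A|\cT|}$. Choose $A'$ with $4e^{6A}(3/2)^{-A'}\le\frac12$, and put
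\[
Z\=\max_\cT\Bigl(\sum_{I\in\cT}(\xi_I-A')\Bigr)_+ .
\]
Summing over trees gives $\EE(3/2)^Z\le2$, so $\EE Z\le2$.

For $k\le K$, the members of a tree of level at least $k$ again form a tree. Since $(c_k)$ is nondecreasing, we obtain, with $c_{-1}\=0$,
\[
\sum_{I\in\cT}c_{k(I)}(\xi_I-A')=\sum_{k=0}^K(c_k-c_{k-1})\sum_{I\in\cT,\,k(I)\ge k}(\xi_I-A')\le c_KZ .
\]

Put $D'\=D\cap\{R_0>b\}$. Let $J$ be the set of times in $[0,N)$ at which the orbit visits $D'$, and let $\cT$ consist of the dyadic intervals meeting $J$. Then
\[
\sum_{i\in J,\,\kappa_i\le K}R_i\le C_2\sum_{I\in\cT}c_{k(I)}\xi_I\le C_2A'\sum_{I\in\cT}c_{k(I)}+C_2c_KZ .
\]
Take expectations, divide by $N$, and let $K\to\infty$. Since $2^{-K}c_K\to0$, this gives
\begin{equation}\label{eq:heavy}
\EE[R_0;D']\le C_2A'\sum_{k\ge0}2^{-k}c_k\,\PP\Bigl(\bigcup_{0\le j<2^k}\sigma^{-j}D'\Bigr).
\end{equation}

Choose $k_0$ with $2C_2A'\sum_{k\ge k_0}2^{-k}c_k\le\eta$, and let $b\ge2C_2A'\sum_{k<k_0}c_k$. The terms of \eqref{eq:heavy} with $k<k_0$ then total at most $\frac b2\PP(D')\le\frac12\EE[R_0;D']$. For $k\ge k_0$, bound the probability by $\PP(D)+\PP(\tau_D\le2^k)$. We get
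\[
\EE[R_0;D']\le\eta\PP(D)+2C_2A'\sum_k2^{-k}c_k\,\PP(\tau_D\le2^k).
\]
The last sum is at most $C\Per(D)$, by \eqref{eq:cren} and Lemma~\ref{l:per}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $(Y,\lambda)$ be the normalised tower over $\Omega$ with height $R_0$, each column being labelled $10^{R_0-1}$. This is an ergodic extension of $\mu_R$. Put $\bar R\=\EE R$.

Suppose that \eqref{eq:tail} fails for every $C$. For each $j$ there is then $n_j$ such that $t_j\=jV(n_j)$ satisfies $p_j\=\PP(R>t_j)>1/n_j$. Let $E_j$ be the union of the columns of height greater than $t_j$. Then $\lambda(E_j)\ge t_jp_j/\bar R$ and $\lambda(\tau_{E_j}=1)\le2p_j$. By Lemma~\ref{l:per}(ii),
\[
\Per(E_j)\le3p_jV(n_j)\le3\bar R\lambda(E_j)/j .
\]
Since $t_j\to\infty$, the measures $(\mu_R)_{E_j}$ converge to the Dirac mass at the zero fixed point, which differs from $\mu_R$. By Lemma~\ref{l:closing} and Proposition~\ref{p:sub}, $\mu_R$ is not exposed in $C^{0,\omega}(X)$.

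For the converse, we verify \eqref{eq:linear} in $Y$. After increasing and rescaling $\psi$, we may assume that it depends on finitely many digits, that $|\psi|\le1$, and that $\int\psi\dd\lambda<0$. The sum $\Psi_0$ of $\psi$ over a column depends on $R_0,\dots,R_{m-1}$ for some $m$, and $\EE\Psi_0=-2\eta<0$. Choose $b$ so large that Lemma~\ref{l:iid}(ii) applies and the bounded function $\Psi\=\Psi_0\one_{\{R_0\le b\}}+\eta$ has negative mean.

Given $E\subseteq Y$, let $D\subseteq\Omega$ be the set of points whose column meets $E$. We claim that $\Per(D)\le\bar R\Per(E)$. This is trivial if $\PP(D)\in\{0,1\}$. Otherwise, consider a typical orbit. A maximal string of $g$ columns outside $D$ lies in a run outside $E$ of length at least $g$, and different strings lie in different runs. A maximal string of $g$ columns in $D$ contains complete runs in $E$ of total length at least $g$. Since $V$ is increasing and subadditive, the claim follows from the ergodic theorem.

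A column that meets both $E$ and its complement contains a point with $\tau_E=1$. Such columns have probability at most $\bar R\lambda(\tau_E=1)$. Separating short and long columns, and using both parts of Lemma~\ref{l:iid}, we obtain
\begin{align*}
\bar R\int_E\psi\dd\lambda
&\le\EE[\Psi_0\one_{\{R_0\le b\}};D]+b\bar R\lambda(\tau_E=1)+\EE[R_0;D\cap\{R_0>b\}]\\
&\le\EE[\Psi;D]+b\bar R\lambda(\tau_E=1)+C\Per(D)\le C\Per(E).
\end{align*}
By Lemma~\ref{l:linear} and Theorem~\ref{thm:A}, $\mu_R$ is exposed in $C^{0,\omega}(X)$.
\end{proof}

\begin{thebibliography}{CEGM84}

\bibitem[Boc18]{Boc18} \textsc{Bochi, J.}, Ergodic optimization of Birkhoff averages and Lyapunov exponents. In \textit{Proc.\ Internat.\ Congr.\ Math.\ (Rio de Janeiro 2018)}, Vol.~III, World Sci.\ Publ., 2018, pp.~1825--1846.

\bibitem[Bou01]{Bou01} \textsc{Bousch, T.}, La condition de Walters. \textit{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4)} \textbf{34} (2001), 287--311.

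\bibitem[CKQ25]{CKQ25} \textsc{Chazottes, J.-R.}, \textsc{Kucherenko, T.}, and \textsc{Quas, A.}, Freezing phase transitions for lattice systems and higher-dimensional subshifts. Preprint (arXiv:2504.20881), 2025.

\bibitem[CEGM84]{CEGM84} \textsc{Collet, P.}, \textsc{Eckmann, J.-P.}, \textsc{Glaser, V.}, and \textsc{Martin, A.}, Study of the iterations of a mapping associated to a spin glass model. \textit{Comm.\ Math.\ Phys.} \textbf{94} (1984), 353--370.

\bibitem[CF03]{CF03} \textsc{Crutchfield, J.P.} and \textsc{Feldman, D.P.}, Regularities unseen, randomness observed: levels of entropy convergence. \textit{Chaos} \textbf{13} (2003), 25--54.

\bibitem[Cu20]{Cu20} \textsc{Cuneo, N.}, Additive, almost additive and asymptotically additive potential sequences are equivalent. \textit{Comm.\ Math.\ Phys.} \textbf{377} (2020), 2579--2595.

\bibitem[DR14]{DR14} \textsc{Derrida, B.} and \textsc{Retaux, M.}, The depinning transition in presence of disorder: a toy model. \textit{J.\ Stat.\ Phys.} \textbf{156} (2014), 268--290.

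\bibitem[EFS93]{EFS93} \textsc{van Enter, A.C.D.}, \textsc{Fern\'andez, R.}, and \textsc{Sokal, A.D.}, Regularity properties and pathologies of position-space renormalization-group transformations. \textit{J.\ Stat.\ Phys.} \textbf{72} (1993), 879--1167.

\bibitem[He26]{He26} \textsc{Hedges, C.E.}, Computing freezing potentials from prescribed ergodic measures. Preprint (arXiv:2612.15809), 2026.

\bibitem[HJLZ26]{HJLZ26} \textsc{Huang, Y.}, \textsc{Jenkinson, O.}, \textsc{Li, Z.}, and \textsc{Zhao, H.}, Explicit exposure of Haar measure. Preprint (arXiv:2608.21299), 2026.

\bibitem[IP84]{IP84} \textsc{Israel, R.B.} and \textsc{Phelps, R.R.}, Some convexity questions arising in statistical mechanics. \textit{Math.\ Scand.} \textbf{54} (1984), 133--156.

\bibitem[Je06a]{Je06a} \textsc{Jenkinson, O.}, Ergodic optimization. \textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{15} (2006), 197--224.

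\bibitem[Je06b]{Je06b} \textsc{Jenkinson, O.}, Every ergodic measure is uniquely maximizing. \textit{Discrete Contin.\ Dyn.\ Syst.} \textbf{16} (2006), 383--392.

\bibitem[JLS26]{JLS26} \textsc{Jiang, Y.}, \textsc{Li, Z.}, and \textsc{Sun, Y.}, Typical periodic optimization and freezing phase transition: Dini potentials and beyond. Preprint (arXiv:2610.31327), 2026.

\bibitem[KH95]{KH95} \textsc{Katok, A.} and \textsc{Hasselblatt, B.}, \textit{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ.\ Press, 1995.

\bibitem[Mo07]{Mo07} \textsc{Morris, I.D.}, A sufficient condition for the subordination principle in ergodic optimization. \textit{Bull.\ Lond.\ Math.\ Soc.} \textbf{39} (2007), 214--220.

\bibitem[Ph02]{Ph02} \textsc{Phelps, R.R.}, Unique equilibrium states. In \textit{Dynamics and Randomness}, Kluwer, Dordrecht, 2002, pp.~219--225.

\bibitem[Pi19]{Pi19} \textsc{Piraino, M.}, Single site factors of Gibbs measures. arXiv:1905.03803, 2019.

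\bibitem[PU10]{PU10} \textsc{Przytycki, F.} and \textsc{Urba\'nski, M.}, \textit{Conformal Fractals: Ergodic Theory Methods}, Cambridge Univ.\ Press, 2010.

\bibitem[Sh73]{Sh73} \textsc{Shields, P.}, \textit{The Theory of Bernoulli Shifts}, Univ.\ Chicago Press, 1973.

\bibitem[Si58]{Si58} \textsc{Sion, M.}, On general minimax theorems. \textit{Pacific J.\ Math.} \textbf{8} (1958), 171--176.

\bibitem[Vi91]{Vi91} \textsc{Visintin, A.}, Generalized coarea formula and fractal sets. \textit{Japan J.\ Indust.\ Appl.\ Math.} \textbf{8} (1991), 175--201.

\bibitem[WST95]{WST95} \textsc{Willems, F.M.J.}, \textsc{Shtarkov, Y.M.}, and \textsc{Tjalkens, T.J.}, The context-tree weighting method: basic properties. \textit{IEEE Trans.\ Inform.\ Theory} \textbf{41} (1995), 653--664.

\end{thebibliography}
\end{document}
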